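# Conceptual completeness without ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topos with enough points can be rebuilt from its category of points once that category is given a generalised ultrastructure. We ask when the ultrastructure can be discarded. Let $\mathbb T$ be a countable geometric theory whose models are closed under binary products. We show that its classifying topos embeds fully faithfully into the functors $\mathrm{Mod}(\mathbb T)\to\mathsf{Set}$ that preserve filtered colimits. The image consists exactly of those functors that are absolute for forcing, and so contains all the Borel ones. Closure under products is necessary if this conclusion is to survive adding constants and taking countable powers. The assertion that absoluteness can always be omitted is equiconsistent with a weakly compact cardinal. As an application, every countably presented Grothendieck category has a full exact colimit-preserving embedding into a category of modules.

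## 1 Introduction

A geometric theory $\mathbb T$ has two natural invariants. The classifying topos $\mathsf{Set}[\mathbb T]$ records its syntax up to Morita equivalence. The category $\mathrm{Mod}(\mathbb T)$ of models and homomorphisms records its semantics. Conceptual completeness theorems lead from the second back to the first.

In general something must be added to the category of models. For example, the convergent sequence $\omega+1$ and a countable discrete space have the same category of points. Makkai's idea was to add ultraproducts.

**Theorem** (Makkai [M87], Lurie [Lu]). *A coherent topos is equivalent to the category of left ultrafunctors from its ultracategory of points to $\mathsf{Set}$.*

The models of a geometric theory need not be closed under ultraproducts, but one can still record the maps into an ultraproduct.

**Theorem** (Hamad [Ha], Saadia [Sa], van Gool–Marquès–Tarantino [GMT]). *A topos with enough points is equivalent to the category of left ultrafunctors from its generalised ultracategory of points to $\mathsf{Set}$.*

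In one classical case nothing has to be added. Call a functor *finitary* if it preserves filtered colimits, and write $\mathrm{Fin}$ for categories of finitary functors. Evaluation in models gives a functor
$$\llbracket-\rrbracket:\mathsf{Set}[\mathbb T]\longrightarrow \mathrm{Fin}(\mathrm{Mod}(\mathbb T),\mathsf{Set}).$$
The functors in its essential image are called *definable*.

**Theorem** (Makkai [M90], Forssell [Fo]). *If $\mathbb T$ is regular, then $\llbracket-\rrbracket$ is an equivalence.*

Models of a regular theory have arbitrary products, and an ultraproduct is a filtered colimit of products. So the category already knows its ultrastructure. With infinite disjunctions this reason disappears, since neither infinite products nor ultraproducts of models need be models.

We show that for countable theories *binary* products are enough. Call $\mathbb T$ *product-closed* if the product of any two models is a model. Examples are torsion groups, locally finite groups, locally nilpotent groups, nil rings, and flat modules over a countable ring. Countably many regular axioms may be added to any of these.

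A finitary functor is *absolute* if it extends to the countable models of every forcing extension (Definition 2.1). Borel functors are absolute.

**Theorem A.** *Let $\mathbb T$ be a countable product-closed geometric theory.*

1. *The functor $\llbracket-\rrbracket$ is fully faithful, and every finitary subfunctor of a definable functor is definable.*
2. *A finitary functor $\mathrm{Mod}(\mathbb T)\to\mathsf{Set}$ is definable if and only if it is absolute.*
3. *A countable interpretation between two such theories that induces an equivalence of categories of models is a Morita equivalence.*

Part 3 is conceptual completeness in the original sense of Makkai and Reyes [MR]. The two spaces above show that it fails for general countable geometric theories.

The hypothesis on products is forced. For a finite conjunction $\varphi$ of atomic formulas, let $\mathbb T_\varphi^\omega$ be the theory of $\omega$-sequences of models of $\mathbb T$, each with a chosen tuple satisfying $\varphi$.

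**Theorem B.** *A countable geometric theory $\mathbb T$ is product-closed if and only if the conclusion of Theorem A(1) holds for every $\mathbb T_\varphi^\omega$.*

In the additive world binary products come for free. Call a Grothendieck abelian category *countably presented* if it has the form $\mathrm{Mod}\text{-}R/\mathcal T$, where $R$ is a countable ring and the localising subcategory $\mathcal T$ is generated by countably many cyclic modules. Write $\mathcal A^\vee$ for the category of colimit-preserving functors $\mathcal A\to\mathsf{Ab}$. As in [BCJ], call $\mathcal A$ *reflexive* if $\mathcal A\to\mathcal A^{\vee\vee}$ is an equivalence.

**Theorem C.** *A countably presented Grothendieck category $\mathcal A$ admits an exact, fully faithful, colimit-preserving functor to the modules over a ring. The functor $\mathcal A\to\mathcal A^{\vee\vee}$ is fully faithful.*

Theorems A, B and C are proved in ZFC. The absoluteness condition cannot be removed in ZFC, and we find the exact cost of removing it.

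**Theorem D.** *Each of the following statements is equiconsistent over ZFC with the existence of a weakly compact cardinal.*

- **(S)** *For every countable product-closed geometric theory, $\llbracket-\rrbracket$ is an equivalence.*
- **(R)** *Every countably presented Grothendieck category is reflexive.*

*More precisely, if there is a weakly compact cardinal, both hold in a ccc extension. Each implies that the bounding number $\mathfrak b$ exceeds $\aleph_1$ and is weakly compact in $L$. In particular both fail under CH.*

**Note.** The target of $\llbracket-\rrbracket$ is the Scott topos, whose relation to classifying toposes is studied in [DL]. Lascar [La] recovered $G$-finite $\aleph_0$-categorical theories from their bare categories of models. Other reconstruction theorems put a Borel or topological structure on the models [Ch, dB], or a condensed one [MY]. Fragments of geometric logic are treated in [DTY]. Our results do not contain the theorem of [Ha, Sa, GMT]: they concern fewer theories and use no ultrastructure.

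### 1.1 Structure of the paper and method

Section 2 fixes the setting. In Section 3 we show that binary products, together with a genericity argument, make many Boolean products of models into models. A convergent sequence of models then has a subsequence whose convergence is visible as a filtered colimit. Section 4 deduces Theorems A(1) and B.

A finitary functor behaves like a sheaf on each of these compact families. Section 5 glues the resulting local sections and finishes Theorem A. Section 6 treats Grothendieck categories. Section 7 gives the lower bound in Theorem D. The forcing for the upper bound is in Appendix A.

Several ideas come from earlier work. The division into a statement about subobjects and a covering statement follows [M87, GMT]. Global sections over Stone spaces are central in [Lu]. The propositional prototype of Proposition 4.1 is the coincidence of the Scott and upper Vietoris topologies [dBK, Proposition 4.1]. Lemma 3.2 is a relative of the fact that $G_\delta$ ideals of compact sets are $\sigma$-ideals [Ke].

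The gluing problem is of the kind introduced by Mardešić and Prasolov [MP]; see [BL24] for its role in condensed mathematics. For their inverse system, definable coherent families are trivial [BBMT], and an iteration of weakly compact length is used in [BL21].

## 2 The setting

A *countable site* is a countable category $C$ with finite limits, together with countably many families $(u_i:c_i\to c)_{i\in I}$, called its *axioms*. Let $E$ be the topos of sheaves for the topology they generate. The category $\mathcal M$ of points of $E$ consists of the left exact functors $x:C\to\mathsf{Set}$ that send every axiom to a jointly surjective family. It is closed under filtered colimits in $[C,\mathsf{Set}]$. The site is *product-closed* if $\mathcal M$ is also closed under binary products there.

A countable geometric theory gives such a site. Take $C$ opposite to a skeleton of the finitely presented structures for its signature, and put the axioms in normal form. Then $E=\mathsf{Set}[\mathbb T]$ and $\mathcal M\simeq\mathrm{Mod}(\mathbb T)$, and the two meanings of product-closed agree.

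For $X\in E$ we have $\llbracket X\rrbracket(x)=X\otimes_Cx$. We write $c$ also for the sheaf associated to an object $c\in C$, so that $\llbracket c\rrbracket(x)=x(c)$. We use three standard facts.

- **(F1)** The functor $\llbracket-\rrbracket$ preserves finite limits and all colimits. It is faithful and conservative, because $E$ has enough points [MR, Theorem 6.2.4].
- **(F2)** Every element of $\llbracket X\rrbracket(x)$ is in the image of $\llbracket\phi\rrbracket$ for some $\phi:c\to X$ with $c\in C$.
- **(F3)** Every countable set of elements of a point lies in a countable subfunctor that is a point. So every point is the countably directed union of its countable subpoints.

**Definition 2.1.** A finitary functor $F:\mathcal M\to\mathsf{Set}$ is *absolute* if the following holds in every generic extension $V[G]$. The restriction of $F$ to the countable points of $V$ extends to a functor on the countable points of $V[G]$ that preserves colimits of $\omega$-chains.

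Definable functors are absolute, since the formula $X\otimes_Cx$ makes sense in $V[G]$. So is any finitary functor that sends countable points to countable sets by Borel operations on codes for points and morphisms. Indeed, functoriality and preservation of colimits of $\omega$-chains are then $\Pi^1_1$ statements.

## 3 Compact families of points

In this section the site is product-closed.

### 3.1 The space of chains

Let $\mathcal N$ be the set of infinite chains $c_0\leftarrow c_1\leftarrow\cdots$ in $C$, in which each arrow carries a natural number as a label. The labels serve only to keep chains apart. A finite chain $t=(c_0\leftarrow\dots\leftarrow c_n)$ has *length* $n$ and determines the cylinder $[t]$ of its extensions. The cylinders make $\mathcal N$ a zero-dimensional Polish space. A *basic set* is a finite union of cylinders.

A chain $z\in\mathcal N$ defines a countable left exact functor
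$$g_z=\operatorname{colim}_nC(c_n,-).$$
Let $\varepsilon_n(z)\in g_z(c_n)$ be the class of the identity, and put $Y=\{z: g_z\in\mathcal M\}$. When $y\in\mathcal N$ is fixed, $B_n$ denotes the cylinder of length $n$ containing $y$.

The category of elements of a countable point is countable and cofiltered, so it has an initial chain starting at any given object. This gives:

- **(F4)** Let $t$ have length $n$ and end at $c$. If $x$ is a countable point and $a\in x(c)$, there are $z\in Y\cap[t]$ and an isomorphism $g_z\to x$ taking $\varepsilon_n(z)$ to $a$.

A *simple section* of sort $d$ consists of finitely many disjoint cylinders $[t_j]$, each with an arrow from the last object of $t_j$ to $d$. It has a value $a(z)\in g_z(d)$ at each $z$ in its domain $\bigcup_j[t_j]$. Every element of $g_z(d)$ is such a value, and two simple sections that agree at $z$ agree near $z$. Thus the sets $g_z(d)$ are the stalks of a sheaf on $\mathcal N$.

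For a nonempty compact set $L\subseteq\mathcal N$, let $P_L(d)$ be the set of sections of this sheaf over $L$. By compactness these are the functions on $L$ obtained by restricting simple sections. So $P_L$ is a countable left exact functor, $P_{\{z\}}=g_z$, and there are restriction maps $P_K\to P_L$ for $L\subseteq K$. For $y\in L$ we have
$$g_y=\operatorname{colim}_nP_{L\cap B_n}.\tag{1}$$

An element $a\in P_L(c)$ lifts along an arrow $u:c'\to c$ if and only if each of its values does. Indeed, local lifts can be patched along a finite clopen partition of $L$.

### 3.2 Admissible compact sets

Let $\mathcal I$ be the set of compact $K\subseteq\mathcal N$ such that $P_L$ is a point for every nonempty closed $L\subseteq K$. It contains $\{z\}$ for each $z\in Y$, and it is closed under taking closed subsets.

A *requirement* is a pair consisting of an axiom $(u_i:c_i\to c)$ and a simple section $a$ of sort $c$. There are countably many. Let $U$ be the domain of $a$, and let $O_i$ be the open set of $z\in U$ at which $a(z)$ lifts along $u_i$. A set $S\subseteq\mathcal N$ *meets* the requirement if $S\cap U$ is empty or is contained in a single $O_i$.

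**Lemma 3.1.** *A compact set lies in $\mathcal I$ if and only if it meets every requirement. A compact set that meets a requirement is contained in a basic set that meets it. The set $\mathcal I$ is closed under finite unions.*

*Proof.* If $K\in\mathcal I$ and $K\cap U\ne\varnothing$, apply the axiom to the restriction of $a$ in the point $P_{K\cap U}$. Conversely, suppose that $K$ meets every requirement, and let $L\subseteq K$ be closed and nonempty. An element of $P_L(c)$ is the restriction of some $a$ with $L\subseteq U$. Then $L\subseteq O_i$ for some $i$, so the element lifts along $u_i$.

The second claim follows from compactness, because $\mathcal N\setminus U$ and $O_i$ are open.

Finally let $K,K'\in\mathcal I$, and consider a requirement whose domain $U$ intersects both. The product $P_{K\cap U}\times P_{K'\cap U}$ is a point. So the pair of restrictions of $a$ lifts along a single $u_i$, and $K\cup K'$ meets the requirement. ∎

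Fix $y\in Y$. Write $K\subseteq^*L$ if $K\cap B_n\subseteq L$ for some $n$.

Let $\mathbb P_y$ be the set of pairs $(L,W)$ with $L\in\mathcal I$, $W$ basic and $y\in L\subseteq W$. Put $(L',W')\le(L,W)$ when $L\subseteq L'$ and $W'\subseteq W$. By Lemma 3.1, finitely many conditions with the same $W$ have a common extension. Hence $\mathbb P_y$ is $\sigma$-centred.

Each of the following properties of $(L,W)$ defines a dense set:

- (i) $W$ meets a given requirement.
- (ii) $W$ is a finite union of cylinders of length at least a given $k$.
- (iii) $K\subseteq^*L$, for a given $K\in\mathcal I$.
- (iv) $K_n\subseteq L$ for some $n\ge k$, for a given $k$ and a given sequence $K_n\in\mathcal I$ with $K_n\subseteq B_n$.

For (i) and (ii), shrink $W$ around the compact set $L$. For (iii) and (iv), choose a large $n$ with $B_n\subseteq W$ and add $K\cap B_n$, or $K_n$, to $L$.

Let $G$ be a filter meeting all the sets (i) and (ii), and put
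$$K_G=\bigcap_{(L,W)\in G}W.$$
This closed set is compact by (ii), and it lies in $\mathcal I$ by (i). It contains $L$ whenever $(L,W)\in G$. Since any countable family of dense sets is met by a filter, we obtain the following.

**Lemma 3.2.**

1. *Countably many members of $\mathcal I$ have a $\subseteq^*$-upper bound in $\mathcal I$ that contains $y$. Under $\mathrm{MA}(\sigma\text{-centred})$, so do fewer than $\mathfrak c$ members.*
2. *If $K_n\in\mathcal I$ and $K_n\subseteq B_n$ for all large $n$, then some member of $\mathcal I$ contains $y$ and includes $K_n$ for infinitely many $n$.*

Let $F$ be finitary and $y\in L\in\mathcal I$. For $\sigma\in F(P_L)$ and $z\in L$, write $\sigma(z)$ for the image of $\sigma$ in $F(g_z)$. Applying $F$ to (1) gives:

- **(F5)** Every element of $F(g_y)$ is $\sigma(y)$ for some $n$ and some $\sigma\in F(P_{L\cap B_n})$. If $\sigma,\sigma'\in F(P_L)$ and $\sigma(y)=\sigma'(y)$, then $\sigma(z)=\sigma'(z)$ for all $z\in L$ near $y$.

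Only colimits of $\omega$-chains of countable points are used here.

## 4 Definability of subfunctors

### 4.1 Full faithfulness

**Proposition 4.1.** *Suppose that the site is product-closed, and let $S\subseteq\llbracket X\rrbracket$ be a finitary subfunctor. Then $S$ is a union of images of maps $\llbracket\phi\rrbracket$ with $\phi:c\to X$ and $c\in C$. If $X$ is an object of $C$, the maps $\phi$ can be taken in $C$. In particular $S=\llbracket X'\rrbracket$ for a subobject $X'\subseteq X$.*

*Proof.* Let $s\in S(x)$. Since $S$ is finitary, we may assume that $x$ is countable. By (F2) and (F4), we may assume that $x=g_y$ and $s=\phi_0(\varepsilon_0(y))$ for some $\phi_0:c_0\to X$. If $X\in C$, take $\phi_0$ to be the identity. Let $\phi_n$ be the composite $c_n\to c_0\to X$ along $y$. Each $\llbracket\phi_n\rrbracket$ has $s$ in its image, so it suffices to show that one of them lands in $S$.

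Suppose not. By (F3) and (F4) there are $z_n\in Y\cap B_n$ with
$$\phi_0(\varepsilon_0(z_n))=\phi_n(\varepsilon_n(z_n))\notin S(g_{z_n}).$$
By Lemma 3.2(2), some $K\in\mathcal I$ with $K\subseteq B_0$ contains $y$ and contains $z_n$ for infinitely many $n$.

The function $\varepsilon_0$ is an element of $P_K(c_0)$. Put $\sigma=\phi_0(\varepsilon_0)\in\llbracket X\rrbracket(P_K)$. By (F5) for $S$, there is $\sigma'\in S(P_{K\cap B_m})$ with $\sigma'(y)=s=\sigma(y)$. By (F5) for $\llbracket X\rrbracket$, we have $\sigma(z)=\sigma'(z)\in S(g_z)$ for all $z\in K$ near $y$. This contradicts the choice of the $z_n$.

For the last claim, take the union in $E$ of the images of the maps $\phi$. ∎

*Proof of Theorem A(1).* Only fullness remains. The graph of a natural transformation $\llbracket X\rrbracket\to\llbracket X'\rrbracket$ is a finitary subfunctor of $\llbracket X\times X'\rrbracket$. So it comes from a subobject $\Gamma\subseteq X\times X'$. The projection $\Gamma\to X$ is invertible by (F1), and hence $\Gamma$ is the graph of the required morphism. ∎

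**Corollary 4.2.** *Suppose that the site is product-closed and $F$ is finitary. If every element of every $F(g_y)$, $y\in Y$, is in the image of a natural transformation $\llbracket c\rrbracket\to F$, then $F$ is definable.*

*Proof.* By (F3) and (F4) there is a pointwise surjection $\llbracket X\rrbracket\to F$, where $X$ is a coproduct of objects of $C$. Its kernel pair is a finitary subfunctor of $\llbracket X\times X\rrbracket$. By Proposition 4.1 and (F1), it comes from an equivalence relation $Q$ on $X$. Then $F\cong\llbracket X/Q\rrbracket$. ∎

### 4.2 Products are necessary

*Proof of Theorem B.* If $\mathbb T$ is product-closed, so is each $\mathbb T^\omega_\varphi$, and Theorem A(1) applies.

Conversely, suppose that $x,x'\in\mathcal M$ and $x\times x'\notin\mathcal M$. Then there are an axiom $(u_i:c_i\to c)$ and elements $a\in x(c)$, $a'\in x'(c)$ that lift along no common $u_i$. Let $\varphi$ present $c$. A model of $\mathbb T^\omega_\varphi$ is a sequence of pairs $q=(w,b)$ with $w\in\mathcal M$ and $b\in w(c)$.

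Let $I(q)$ be the set of $i$ such that $b$ lifts along $u_i$. It is nonempty, it grows along morphisms, and it turns filtered colimits into unions. Put $p=(x,a)$ and $p'=(x',a')$, and let
$$Z=\{q:I(q)\subseteq I(p)\},\qquad Z'=\{q:I(q)\subseteq I(p')\}.$$
These classes are disjoint. Each is closed under filtered colimits and under passing from the codomain of a morphism to its domain.

Let $\mathcal Z$ be the class of sequences with every term in $Z\cup Z'$ and all but finitely many terms in $Z'$. The set of positions lying in $Z$ is constant along morphisms within $\mathcal Z$. So $\mathcal Z$ has the same two closure properties, and its complement is a finitary subfunctor $S$ of the terminal functor.

Now $S$ contains $(p,p,\dots)$ but no sequence $(p,\dots,p,p',p',\dots)$. By (F2), membership in a definable subfunctor of the terminal functor is witnessed on finitely many coordinates. Hence $S$ is not definable. ∎

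**Note.** Countability is needed too. Consider the propositional theory of Scott-open filters on a nontrivial atomless complete Boolean algebra $\mathbb B$. Its only model in sets is $\mathbb B$, because a maximal element outside a proper Scott-open filter would be a coatom. So the theory is product-closed. But the identity of $\mathbb B$ is a model in $\mathrm{Sh}(\mathbb B)$ in which the symbol $0$ is false. Hence $\llbracket-\rrbracket$ is not conservative.

## 5 Conceptual completeness of product-closed theories

In this section the site is product-closed and $F:\mathcal M\to\mathsf{Set}$ is finitary.

### 5.1 Gluing local sections

Fix $y=(c_0\leftarrow c_1\leftarrow\cdots)\in Y$ and $s\in F(g_y)$. A *local section* is a pair $(L,\sigma)$ with $y\in L\in\mathcal I$, $\sigma\in F(P_L)$ and $\sigma(y)=s$. By (F5), every $K\in\mathcal I$ satisfies $K\subseteq^*L$ for some local section $(L,\sigma)$.

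A set $\Sigma$ of local sections is *cofinal* if for every $K\in\mathcal I$ such a local section can be found in $\Sigma$. It is *uniform* if there is a single $N$ such that
$$\sigma(z)=\sigma'(z)\qquad\text{for all }(L,\sigma),(L',\sigma')\in\Sigma\text{ and }z\in L\cap L'\cap B_N.$$

**Proposition 5.1.** *If there is a uniform cofinal set of local sections, then $s$ is in the image of a natural transformation $\llbracket c_n\rrbracket\to F$ for some $n$.*

*Proof.* Let $\Sigma$ be such a set, with bound $N$.

*Step 1: a section near $y$.* We claim that there is $m\ge N$ such that every $K\in\mathcal I$ with $K\subseteq B_m$ is contained in $L$ for some $(L,\sigma)\in\Sigma$.

Otherwise choose a counterexample $K_m\subseteq B_m$ for each $m\geq N$. By Lemma 3.2(2), some $K\in\mathcal I$ includes $K_m$ for infinitely many $m$. Choose $(L,\sigma)\in\Sigma$ with $K\subseteq^*L$. Then $K_m\subseteq K\cap B_m\subseteq L$ for some large $m$, a contradiction.

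By uniformity, the members of $\Sigma$ now define elements $\psi(z)\in F(g_z)$ for all $z\in Y\cap B_m$, with $\psi(y)=s$. On each nonempty $K\in\mathcal I$ with $K\subseteq B_m$, the function $\psi$ is induced by an element of $F(P_K)$.

*Step 2: invariance.* We claim that there is $n\ge m$ such that
$$F(h)\psi(z)=\psi(w)\tag{2}$$
whenever $z,w\in Y\cap B_n$ and $h:g_z\to g_w$ takes $\varepsilon_n(z)$ to $\varepsilon_n(w)$.

Otherwise choose a counterexample $(z_n,w_n,h_n)$ for each $n\geq m$. We may arrange that $w_n\notin B_{n+1}$. Indeed, if $w_n\in B_{n+1}$, change the label of its $(n+1)$-st arrow. This gives $w_n'\in B_n\setminus B_{n+1}$ with $g_{w_n'}=g_{w_n}$. At least one of $(z_n,w_n',h_n)$ and $(w_n,w_n',\mathrm{id})$ is a counterexample.

By Lemma 3.2(2), some $K\in\mathcal I$ with $K\subseteq B_m$ contains $y$, and contains $z_n$ and $w_n$ for all $n$ in an infinite set $A$. Let $L=\{y\}\cup\{w_n:n\in A\}$. This is a closed subset of $K$ in which the $w_n$ are distinct isolated points. For $a\in P_K(d)$ define
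$$(ha)(y)=a(y),\qquad(ha)(w_n)=h_n(a(z_n)).$$
Near $y$, the section $a$ is given by an arrow $c_k\to d$. Since $h_n$ preserves $\varepsilon_n$, the same arrow gives $ha$ near $y$. So $ha\in P_L(d)$, and $h:P_K\to P_L$ is a morphism of points.

Let $\sigma\in F(P_K)$ induce $\psi$ on $K$. Both $F(h)\sigma$ and the restriction of $\sigma$ to $L$ have value $s$ at $y$. By (F5) they agree at $w_n$ for large $n\in A$. That is, $F(h_n)\psi(z_n)=\psi(w_n)$, a contradiction.

*Step 3: the transformation.* Let $x\in\mathcal M$ and $a\in x(c_n)$. By (F3) and (F4) there are $z\in Y\cap B_n$ and $k:g_z\to x$ with $k(\varepsilon_n(z))=a$. Put
$$\tau_x(a)=F(k)\psi(z).$$
Any two choices of $k$ factor through a common countable subpoint of $x$. By (F4) we can identify this subpoint with some $g_w$, where $w\in Y\cap B_n$ and $\varepsilon_n(w)=a$. By (2), both choices give the image of $\psi(w)$. So $\tau$ is well defined, and therefore natural. Finally $\tau(\varepsilon_n(y))=s$. ∎

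### 5.2 Absolute functors

*Proof of Theorem A(2).* We saw that definable functors are absolute. Let $F$ be absolute. By Corollary 4.2 and Proposition 5.1, it suffices to find a uniform cofinal set for each $y$ and $s$.

Let $G$ be $\mathbb P_y$-generic, and let $F'$ extend $F$ in $V[G]$. That a basic set meets a requirement is a $\Pi^1_1$ statement, so it remains true in $V[G]$. Hence $K_G$, computed in $V[G]$, is compact and meets every requirement. It therefore belongs to the $\mathcal I$ of $V[G]$; this part of Lemma 3.1 does not use products. By (F5) for $F'$, there are a set $K^*=K_G\cap B_k$ and an element $\sigma^*\in F'(P_{K^*})$ with $\sigma^*(y)=s$.

Let $(L,\sigma)$ be a local section in $V$. By the dense set (iii), $L\cap B_n\subseteq K^*$ for large $n$. Restricting simple sections gives a morphism from $P_{K^*}$ to the ground-model point $P_{L\cap B_n}$. By (F5) there is $N$ such that
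$$L\cap B_N\subseteq K^*\quad\text{and}\quad\sigma(z)=\sigma^*(z)\ \text{ for all }z\in L\cap B_N.\tag{3}$$

Return to $V$, and fix names for $F'$, $K^*$ and $\sigma^*$. For each local section choose a number $N$ and a condition $(L',W)$ forcing (3). Sort the local sections according to the pair $(W,N)$. This gives countably many classes. Two local sections in one class have compatible conditions, so (3) shows that each class is uniform.

One of the classes is cofinal. Otherwise choose for each class a set $K_j\in\mathcal I$ witnessing that it is not. By Lemma 3.2(1) and (F5), there is a local section $(L,\sigma)$ with $K_j\subseteq^*L$ for all $j$. This local section lies in no class, which is absurd. ∎

Let $E$ and $E'$ have countable sites $C$ and $C'$. By a *countable interpretation* we mean a geometric morphism $f:E'\to E$ such that each $f^*c$, $c\in C$, is a quotient of a countable coproduct of objects of $C'$. Every interpretation by countable geometric formulas is of this kind.

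*Proof of Theorem A(3).* Write $f$ also for the induced equivalence $\mathcal M'\to\mathcal M$. By Theorem A(1) for both theories, $f^*$ is fully faithful. We show that it is essentially surjective.

Choose countable subpresheaves $H_c\subseteq f^*c$ that generate these sheaves and are closed under the arrows of $C$. Then $f(x')(c)=H_c\otimes_{C'}x'$. So $f$ preserves countability and is given on countable points by Borel operations.

It also reflects countability. If $f(x')$ is countable, then by (F3) its identity factors through $f(x'')$ for a countable subpoint $x''\subseteq x'$. Hence $x'$ is a retract of $x''$.

Thus $f$ is an equivalence between the categories of countable points. This is a $\Pi^1_2$ statement about the sites and the $H_c$. By Shoenfield's theorem it holds in every generic extension. There we may choose a quasi-inverse extending a given one $f^{-1}$ from $V$, and it preserves colimits of $\omega$-chains.

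It follows that $\llbracket X'\rrbracket\circ f^{-1}$ is absolute for each $X'\in E'$. By Theorem A(2) it is isomorphic to some $\llbracket X\rrbracket$. Then $\llbracket f^*X\rrbracket\cong\llbracket X'\rrbracket$, and so $f^*X\cong X'$. ∎

### 5.3 All finitary functors

Say that $d:[\mathfrak c]^2\to\omega$ is *bounded on* a set $A$ if it is bounded on the pairs from $A$. Consider the following hypothesis.

**(H)** $\mathrm{MA}(\sigma\text{-centred})$ holds. Moreover, if $d:[\mathfrak c]^2\to\omega$ and every $\gamma<\mathfrak c$ is a countable union of sets on which $d$ is bounded, then $d$ is bounded on a set of size $\mathfrak c$.

Appendix A forces (H) from a weakly compact cardinal.

**Theorem 5.2.** *(H) implies (S).*

*Proof.* Fix $F$, $y$ and $s$. Since $|\mathcal I|\le\mathfrak c$, Lemma 3.2(1) and (F5) give a cofinal sequence of local sections $(L_\alpha,\sigma_\alpha)_{\alpha<\mathfrak c}$ with $L_\alpha\subseteq^*L_\beta$ for $\alpha<\beta$. Let $d(\alpha,\beta)$ be the least $N$ such that $\sigma_\alpha(z)=\sigma_\beta(z)$ on $L_\alpha\cap L_\beta\cap B_N$. It exists by (F5).

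Each $\gamma<\mathfrak c$ is the union of the sets
$$A_N=\{\alpha<\gamma: L_\alpha\cap B_N\subseteq L_\gamma\text{ and }d(\alpha,\gamma)\le N\},$$
and $d\le N$ on $A_N$. By (H), $d$ is bounded on an unbounded subset of $\mathfrak c$. The corresponding local sections form a uniform cofinal set. Apply Proposition 5.1 and Corollary 4.2. ∎

**Corollary 5.3.** *For every topos $E'$, the functor*
$$\mathrm{Geom}(E,E')\longrightarrow\mathrm{Fin}(\mathcal M,\mathrm{Points}(E'))$$
*is fully faithful. Under (H) it is an equivalence. In particular, under (H), countable product-closed theories with equivalent categories of models are Morita equivalent.*

*Proof.* Take a site $C'$ with finite limits for $E'$. The two sides are the categories of left exact cover-preserving functors from $C'$ to $E$ and to $\mathrm{Fin}(\mathcal M,\mathsf{Set})$ respectively. Here covers in the latter are the pointwise jointly surjective families. By (F1), $\llbracket-\rrbracket$ preserves and reflects finite limits and covers. Now use Theorem A(1) and Theorem 5.2. ∎

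## 6 Grothendieck categories

Let $\mathcal A=\mathrm{Mod}\text{-}R/\mathcal T$, where $R$ is countable and $\mathcal T$ is generated by modules $R/I_j$, $j\in\omega$. Let $\mathfrak G$ be the set of right ideals $I$ with $R/I\in\mathcal T$. It is closed under finite intersections and under $I\mapsto(I:r)=\{v:rv\in I\}$. Call a left module $D$ *divisible* if $ID=D$ for all $I\in\mathfrak G$. Equivalently, $N\otimes D=0$ for all $N\in\mathcal T$.

Let $\mathbb T_{\mathcal A}$ be the theory of flat left modules $M$ with $I_jM=M$ for all $j$. It is a countable geometric theory, and we take its site to be opposite to the finitely presented left modules. For flat $M$, the kernel of $-\otimes M$ is localising. So the models are exactly the flat divisible modules. They are closed under direct sums, and in particular $\mathbb T_{\mathcal A}$ is product-closed.

**Lemma 6.1.** *If $N\notin\mathcal T$, then $N\otimes M\ne0$ for some model $M$. Every divisible module is a quotient of a model.*

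*Proof.* We build $M$ as the colimit of finitely generated free modules $R=M_0\to M_1\to\cdots$. By bookkeeping, each pair consisting of an element of some $M_k$ and an index $j$ is treated at a later stage $l$. Write the image of that element as $\sum_pr_pb_p$ in a basis of $M_l$, and put $J=\bigcap_p(I_j:r_p)\in\mathfrak G$. Any map that sends every $b_p$ into $JM_{l+1}$ sends the element into $I_jM_{l+1}$. So if we always use such maps, the colimit is a model.

For the first claim, divide $N$ by its largest submodule in $\mathcal T$. Then $nJ\ne0$ for all $n\ne0$ and $J\in\mathfrak G$. Start with a nonzero element of $N=N\otimes M_0$, and take every $M_l=R$. If its current image is $n$, use the map $1\mapsto v$ with $v\in J$ and $nv\ne0$. The element survives in $N\otimes M$.

For the second claim, start with any map from $M_0$ to a divisible module $D$. Given $M_l\to D$, write the image of $b_p$ as a finite sum $\sum_qv_{pq}d_{pq}$ with $v_{pq}\in J$. Let $M_{l+1}$ be free on symbols $b_{pq}$, and use the maps $b_p\mapsto\sum_qv_{pq}b_{pq}$ and $b_{pq}\mapsto d_{pq}$. Thus every element of $D$ is in the image of a model. Take a direct sum. ∎

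**Proposition 6.2.** *The assignment $N\mapsto N\otimes-$ is an exact, fully faithful, colimit-preserving functor from $\mathcal A$ to the finitary additive functors $\mathrm{Mod}(\mathbb T_{\mathcal A})\to\mathsf{Ab}$. Its essential image contains every additive functor that is definable as a functor to sets.*

*Proof.* Exactness and preservation of colimits are clear. By Lemma 6.1 the functor is faithful and conservative. For finitely presented $c$ and flat $M$ we have, naturally in both,
$$\mathrm{Hom}(c,M)=c^*\otimes M,\qquad c^*=\mathrm{Hom}(c,R).$$

We claim that every finitary additive subfunctor $S\subseteq N\otimes-$ is $N'\otimes-$ for a submodule $N'\subseteq N$. Suppose first that $N=R^n$. By Proposition 4.1, $S$ is a union of images of maps $\mathrm{Hom}(c,-)\to\mathrm{Hom}(R^n,-)$ induced by maps $R^n\to c$. Take $N'$ to be the sum of the images of the dual maps $c^*\to R^n$. The case of an arbitrary free module follows by taking a directed union. The general case follows by pulling back to a free cover.

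Applying the claim to graphs gives fullness, as in Section 4.1.

Let $\Phi$ be additive and definable. A natural transformation between the underlying set-valued functors of additive functors is additive, since addition is induced by $M\oplus M\to M$. So (F2) gives a surjection $(\bigoplus_ic_i^*)\otimes-\to\Phi$. Apply the claim to its kernel. ∎

The category $\mathcal A^\vee$ is the category of left modules $D$ such that $-\otimes D$ inverts every map with kernel and cokernel in $\mathcal T$. It is closed under colimits of modules and contains the models. Each such $D$ is divisible and satisfies $\mathrm{Tor}_1(N,D)=0$ for $N\in\mathcal T$.

**Lemma 6.3.** *Restriction from $\mathcal A^{\vee\vee}$ to finitary additive functors on $\mathrm{Mod}(\mathbb T_{\mathcal A})$ is fully faithful.*

*Proof.* For $D\in\mathcal A^\vee$, choose a surjection $M^0\to D$ from a model. Its kernel is divisible by the vanishing of $\mathrm{Tor}_1$. So Lemma 6.1 gives a presentation $M^1\to M^0\to D\to0$ by models. This proves faithfulness. It also shows that a transformation $\alpha:\Phi\to\Psi$ given on models induces a map $\alpha_D:\Phi(D)\to\Psi(D)$.

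Let $M\to D$ be any map from a model. The pullback $M\times_DM^0$ is an extension of divisible modules, so it is a quotient of a model $M'$. The map $M'\to M$ is onto, and hence so is $\Phi(M')\to\Phi(M)$. Since $M'\to D$ factors through $M^0$, it follows that $\alpha_D$ is compatible with $\alpha_M$. Applying this to the composites $M^0\to D\to D'$ shows that the maps $\alpha_D$ are natural. ∎

*Proof of Theorem C.* The second assertion follows from Proposition 6.2 and Lemma 6.3.

For the first, let $Q$ be the direct sum of representatives of all countable models, and put $\Lambda=\mathrm{End}_R(Q)$. The functor $N\mapsto N\otimes Q$ to $\Lambda$-modules is exact and preserves colimits. A $\Lambda$-linear map $N\otimes Q\to N'\otimes Q$ commutes with the projections onto the summands and with all maps between them. So it is the direct sum of the components of a natural transformation on countable models. By (F3) this transformation extends uniquely to all models. By Proposition 6.2 it comes from a unique morphism of $\mathcal A$. ∎

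Proposition 6.2 and Lemma 6.3 also give:

**Corollary 6.4.** *(S) implies (R).*

## 7 A finitary functor that is not definable

Write $=^*$ for equality outside a finite set. A sequence of functions $(e_\alpha:\alpha\to\mathbb Z)_{\alpha<\lambda}$ is *coherent* if $e_\alpha=^*e_\beta|\alpha$ whenever $\alpha<\beta$. It is *trivial* if some $e:\lambda\to\mathbb Z$ satisfies $e|\alpha=^*e_\alpha$ for all $\alpha$. We use three known results.

- There is a coherent sequence of injections of length $\omega_1$ [Ku, proof of II.5.9].
- If $\lambda$ is regular and uncountable and $\square(\lambda)$ holds, there is a nontrivial coherent sequence of length $\lambda$. This is due to Todorcevic [To]; see [BL19, Theorem 2.30, Remark 3.20 and the discussion following it].
- If a regular uncountable $\lambda$ is not weakly compact in $L$, then $\square(\lambda)$ holds [To, §1].

Assume for this section that $\mathfrak b=\aleph_1$ or that $\square(\mathfrak b)$ holds. Fix a coherent sequence $(e_\alpha)_{\alpha<\mathfrak b}$, consisting of injections if $\mathfrak b=\aleph_1$ and nontrivial otherwise.

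Let $Z\subseteq\omega^\omega$ be an unbounded set that is well ordered by eventual domination in type $\mathfrak b$, and identify $Z$ with $\mathfrak b$. For compact $K\subseteq\omega^\omega$, the set $K\cap Z$ is bounded by some $\alpha<\mathfrak b$. Put $e_K=e_\alpha|(K\cap Z)$. It is well defined up to $=^*$.

**Lemma 7.1.** *There is $y\in\omega^\omega$ such that no neighbourhood $U$ of $y$ carries a function $e:U\cap Z\to\mathbb Q$ with $e|(K\cap Z)=^*e_K$ for all compact $K\subseteq U$.*

*Proof.* Otherwise $\omega^\omega$ can be partitioned into cylinders that each carry such a function. A compact set meets only finitely many of them, so we obtain such a function $e$ on all of $Z$. We use the fact that every uncountable subset of $\omega^\omega$ has infinite intersection with some compact set.

If $\mathfrak b=\aleph_1$, then $e$ has an uncountable fibre. But $e$ is finite-to-one on each compact set, a contradiction.

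Suppose that $\mathfrak b>\aleph_1$. The set $D_\alpha=\{\xi<\alpha:e(\xi)\ne e_\alpha(\xi)\}$ has finite intersection with every compact set, so it is countable. Moreover $D_\alpha$ and $D_\beta\cap\alpha$ differ by a finite set when $\alpha<\beta$.

There is $\alpha$ such that $D_\beta\setminus\alpha$ is finite for all $\beta$. If not, there is an increasing sequence $(\alpha_i)_{i<\omega_1}$ with every $D_{\alpha_{i+1}}\setminus\alpha_i$ infinite. Then $D_\beta$ is uncountable for $\beta$ above all the $\alpha_i$.

Take $e_\alpha$ below $\alpha$ and $e$ from $\alpha$ on, replacing non-integer values by $0$. This function trivialises the sequence, a contradiction. ∎

Let $R$ be the $\mathbb Q$-algebra of functions on $\omega^\omega$ generated by the indicator functions $1_t$ of cylinders. It is countable and von Neumann regular, so all its modules are flat. Let $I_t$ be the ideal generated by $1-1_t$ and the elements $1_{t^\frown i}$, $i\in\omega$. Let $\mathcal A$ be the quotient of $\mathrm{Mod}\text{-}R$ determined by these ideals. Then $\mathcal A^\vee=\mathrm{Mod}(\mathbb T_{\mathcal A})$. It consists of the modules in which, for each element $m$ and each $t$, there is $n$ with
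$$1_tm=\sum_{i\le n}1_{t^\frown i}\,m.$$
This class is closed under submodules, quotients and sums.

For compact $K$, let $R_K$ be the quotient of $R$ consisting of the locally constant functions on $K$. Every $R_K$-module is a model.

Conversely, let $m$ be an element of a model. The tree $\{t:1_tm\ne0\}$ is finitely branching and has no leaves, so its branches form a compact set $K$. At each level, $m$ is the sum of the elements $1_tm$ over the nodes $t$ of that level. Hence every function in $R$ vanishing on $K$ annihilates $m$. So every finitely generated model is an $R_K$-module for some $K$.

**Theorem 7.2.** *If $\mathfrak b=\aleph_1$ or $\square(\mathfrak b)$ holds, then $\mathcal A$ is not reflexive, and $\mathrm{Mod}(\mathbb T_{\mathcal A})$ carries a finitary functor that is not definable.*

*Proof.* Define an $R_K$-module
$$N_K=\{(r,v)\in R_K\times\mathbb Q^{K\cap Z}: v=^*r\,e_K\}.$$
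A choice of $e_K$ identifies it with $R_K\oplus\bigoplus_{z\in K\cap Z}R_{\{z\}}$. It follows that for $L\subseteq K$, restriction induces an isomorphism $N_K\otimes_RR_L\to N_L$.

For a finitely generated model $M$, put $\Phi(M)=N_K\otimes_RM$, where $M$ is an $R_K$-module. This is canonically independent of $K$. Extend $\Phi$ to all models by taking the colimit over finitely generated submodules.

The functor $\Phi$ preserves directed unions and agrees with $N_K\otimes_R-$ on $R_K$-modules. Every short exact sequence of models is a directed union of short exact sequences of $R_K$-modules, for varying $K$. So $\Phi$ is exact and preserves sums. Thus $\Phi\in\mathcal A^{\vee\vee}$.

Suppose that $\Phi\cong N\otimes_R-$ for some module $N$. Take $y$ as in Lemma 7.1. The map $N\to N\otimes R_{\{y\}}\cong N_{\{y\}}$ is onto, so some $n\in N$ has an image with first coordinate $1$. The images
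$$(r_K,v_K)\in N\otimes R_K\cong N_K$$
of $n$ are compatible under restriction. So they come from functions $r:\omega^\omega\to\mathbb Q$ and $e:Z\to\mathbb Q$.

The function $r$ is locally constant on every compact set, and hence locally constant. So $r=1$ on a neighbourhood $U$ of $y$. Then $e|(K\cap Z)=^*e_K$ for all compact $K\subseteq U$, contrary to Lemma 7.1.

Therefore $\mathcal A$ is not reflexive. By Proposition 6.2, $\Phi$ is not definable. ∎

*Proof of Theorem D.* If there is a weakly compact cardinal, then (H) holds in a ccc extension, by Appendix A. By Theorem 5.2 and Corollary 6.4, (H) implies (S) and (S) implies (R). By Theorem 7.2, (R) implies that $\mathfrak b>\aleph_1$ and that $\square(\mathfrak b)$ fails. Since $\mathfrak b$ is regular, it is then weakly compact in $L$. ∎

## Appendix A: Forcing the hypothesis (H)

Let $\kappa$ be weakly compact. Let $\mathbb P=\mathbb P_\kappa$ be a finite support iteration of $\sigma$-centred posets $\dot{\mathbb Q}_\xi$, with $|\mathbb P_\xi|<\kappa$ for $\xi<\kappa$. It is ccc, and with the usual bookkeeping it forces $\mathrm{MA}(\sigma\text{-centred})$ and $\mathfrak c=\kappa$. We verify the second half of (H).

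**Determined conditions.** Fix names $\dot\ell_\xi$ for maps $\dot{\mathbb Q}_\xi\to\omega$ with centred fibres. Call a condition $r$ *determined* if $r|\xi$ decides $\dot\ell_\xi(r(\xi))$ for each $\xi$ in its support. The decided values form a finite partial function $\pi(r)$. Determined conditions are dense, by induction on the length of the iteration. Working upwards through the two finite supports gives:

$(*)$ If $r,r'$ are determined, $\pi(r)\cup\pi(r')$ is a function, and $q\in\mathbb P_\delta$ extends $r|\delta$ and $r'|\delta$, then $q,r,r'$ have a common extension.

Suppose that $p$ forces $\dot d$ to satisfy the assumption in (H). For each $\gamma<\kappa$, number the pieces of $\gamma$ by distinct integers exceeding their bounds. This gives a name $\dot f_\gamma$ for a map $\gamma\to\omega$ such that $p$ forces
$$\dot f_\gamma(\alpha)=\dot f_\gamma(\beta)=N\ \Longrightarrow\ \dot d(\alpha,\beta)\le N.$$
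For $\alpha<\gamma$, choose a determined condition $r_{\alpha\gamma}\le p$ forcing $\dot f_\gamma(\alpha)=N_{\alpha\gamma}$. Let $\xi_{\alpha i}(\gamma)$ be the $i$-th element of its support.

**Taking limits.** Any $\kappa$ subsets of $\kappa$ are decided by some $\kappa$-complete filter containing the final segments. To see this, apply the tree property to the tree of partial decisions whose intersection has size $\kappa$. Choose such a filter deciding all sets of $\gamma$ defined by one of the following:

- a value of $N_{\alpha\gamma}$, of $\xi_{\alpha i}(\gamma)$, or of $r_{\alpha\gamma}|\delta$ for some $\delta<\kappa$;
- the finite sequence of values of $\pi(r_{\alpha\gamma})$;
- an equation $\xi_{\alpha i}(\gamma)=\xi_{\beta j}(\gamma)$.

"Almost all" will refer to this filter.

Fix $\alpha$. For almost all $\gamma$, the number $N_{\alpha\gamma}$ has a constant value $N_\alpha$, and the sequence of values of $\pi(r_{\alpha\gamma})$ is constant. Each $\xi_{\alpha i}$ is either almost constant or almost always above any given $\delta<\kappa$. Since $|\mathbb P_\delta|<\kappa$, there is therefore $r_\alpha\le p$ such that, for each sufficiently large $\delta<\kappa$,
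$$r_{\alpha\gamma}|\delta=r_\alpha\quad\text{for almost all }\gamma.$$
Let $\pi_\alpha$ be the finite function that sends the class of $\xi_{\alpha i}$ modulo the filter to the $i$-th term of the constant sequence of values.

**A large bounded set.** By the $\Delta$-system lemma, there is $A\subseteq\kappa$ of size $\kappa$ on which $N_\alpha$ has a constant value $N$ and the $\pi_\alpha$ are pairwise compatible.

Let $\alpha,\beta\in A$ be distinct, and let $q\le r_\alpha,r_\beta$. Choose a sufficiently large $\delta$ with $q\in\mathbb P_\delta$. For almost all $\gamma$, statement $(*)$ applies to $q$, $r_{\alpha\gamma}$ and $r_{\beta\gamma}$. Their common extension forces $\dot d(\alpha,\beta)\le N$. As $q$ was arbitrary, $p$ forces that $\dot d\le N$ on
$$\{\alpha\in A:r_\alpha\in\dot G\}.$$

If $p$ forced this set to be bounded in $\kappa$, then by the ccc it would force a fixed bound. That is impossible, because each $r_\alpha$ with $\alpha\in A$ extends $p$ and forces $\alpha$ into the set. So some extension of $p$ forces $\dot d$ to be bounded on a set of size $\kappa$. The same argument applies below every extension of $p$. Hence $\mathbb P$ forces (H). ∎
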